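# On empty discs, finite coupling and black holes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The connection coefficients of a second-order Fuchsian equation can be expressed through Nekrasov–Shatashvili functions, as series around a weakly coupled point of a quiver gauge theory. We prove a formula of the same type that needs no weak coupling. It holds for any number of singular points in any position, and for all accessory parameters, resonant ones included. Every connection matrix is a finite product of matrices attached to the edges of the Delaunay decomposition of the singular set. Their entries are geometrically convergent series, and each term is a finite combination of derivatives of Gamma functions with explicit rational coefficients. For five singular points we also prove the triangular structure of the inverse Matone relations observed by Arnaudo, Grassi and Hao. We then obtain the thermal two-point function of Schwarzschild–AdS$_{d+1}$ for every $d\ge3$ and every mass. For even $d$ we show that the heavy–light anomalous dimensions are rational in the spin at every order in the mass, and we bound their poles.

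## 1 Introduction

Fuchsian equations of second order appear in gauge theory as quantum Seiberg–Witten curves, whose spectral theory is controlled by the Nekrasov–Shatashvili (NS) functions [1]. Using Liouville theory, Bonelli, Iossa, Panea Lichtig and Tanzini [2] wrote the connection matrices of the Heun equation as hypergeometric matrices dressed by derivatives of the NS function. Arnaudo, Grassi and Hao [3] extended this to any number of singular points and worked out the case of five; see also [4,5]. On the rigorous side, Lisovyy and Naidiuk [6] obtained continued fractions for the Heun coefficients and matched their first orders with [2]. These were applied to holography in [7]. More recently, the Heun monodromy problem at small cross-ratio was solved by a nonlinear integral equation [8].

The formulae of [3] are expansions around a degenerate sphere. They are under control when all instanton parameters are small, and they are singular when an internal exponent is a half-integer. This is a real obstacle in black hole perturbation theory [9,10]. As stressed in [3], at least one instanton parameter stays finite for Schwarzschild–AdS$_4$, for Schwarzschild–AdS$_7$ and for black branes.

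In this work we remove these restrictions, using two facts. First, if a round disc contains exactly two singular points, their connection matrix has the NS form whatever lies outside the disc. Once re-expanded around the uncorrected exponent, this form converges geometrically for all values of the parameters (Theorem 1). Second, every configuration has enough such discs to reach along every path (Theorem 2). No pants decomposition is chosen, so comb and non-comb channels are treated alike.

Several ingredients are classical. We read connection coefficients off the growth of a Frobenius series, following Schäfke and Schmidt [11] and [6]. Our lattice sums are Hill determinants [12], in the spirit of their use for the Toda chain [13]. General representations at arbitrary positions also exist, as iterated integrals [14] or as limits [15], but they do not have the NS structure. What we add is that structure for an arbitrary potential, with an all-order residue formula, and its convergent use at every point of the moduli space.

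Two limitations should be noted. The rate of convergence deteriorates on an edge that crosses a thin neck, which is where the formulae of [3] work best. Also, we neither use nor prove the identification of our dressing factors with derivatives of Nekrasov's sum. We only check it at first order.

The plan is the following. Section 2 contains the general construction, section 3 specializes it to five singular points, and section 4 treats black holes. Two auxiliary computations are in the appendices. Throughout, a $\pm$ inside $\Gamma$ or $\sin$ denotes the product over both signs.

## 2 The general construction

### 2.1 Two singular points in a disc

Consider $\psi''+P\psi=0$. Suppose that in a disc $|z|<R$, with $R>1$, the only singular points are regular ones at $0$ and $1$. Then

$$
P=\frac{\frac14-a^2}{z^2}+\frac{\frac14-a'^2}{(z-1)^2}+\frac{a^2+a'^2-\frac14-\beta^2+W(z)}{z(z-1)},\qquad W(z)=\sum_{j\ge1}w_jz^j, \tag{2.1}
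$$

with $W$ holomorphic in the disc. For $2a,2a'\notin\mathbb Z$ and $\theta,\theta'=\pm$, we define the Frobenius solutions and the connection matrix along $[0,1]$ by

$$
\psi_{0,\theta}=z^{\frac12+\theta a}(1+\dots),\qquad \psi_{1,\theta}=(1-z)^{\frac12+\theta a'}(1+\dots),\qquad \psi_{0,\theta}=\sum_{\theta'}C_{\theta\theta'}\psi_{1,\theta'} .
$$

If $W=0$ the equation is hypergeometric, and $C$ equals

$$
\mathcal M_{\theta\theta'}(a,a';\beta)=\frac{\Gamma(1+2\theta a)\,\Gamma(-2\theta'a')}{\Gamma(\frac12+\theta a-\theta'a'\pm\beta)} .
$$

To count orders we replace $w_j$ by $\epsilon^jw_j$, with $|\epsilon|<R$. The original equation is at $\epsilon=1$.

### 2.2 Connection coefficients from a gas of rods

Set

$$
s=\tfrac12+a+a',\qquad p(x)=(x-\tfrac12-a')^2-a^2,
$$

so that $p(s+k)=k(k+2a)$. Write $\psi_{0,+}=z^{\frac12+a}(1-z)^{\frac12+a'}\sum_kc_kz^k$. The equation becomes

$$
p(s+k+1)\,c_{k+1}=\big((s+k)^2-\beta^2\big)c_k+\sum_{j=1}^k\epsilon^jw_j\,c_{k-j},\qquad c_0=1. \tag{2.2}
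$$

A *rod* of length $j\ge1$ is a set of sites $\{x,x+1,\dots,x+j\}$. We give it the weight

$$
U_j(x)=\epsilon^jw_j\,\frac{\prod_{i=1}^jp(x+i)}{\prod_{i=0}^j\big((x+i)^2-\beta^2\big)} . \tag{2.3}
$$

Let $Z(x)$ be the sum, over all finite collections of disjoint rods in $x+\mathbb Z_{\ge0}$, of the product of the weights. Let $Z_\infty(x)$ be the same sum on $x+\mathbb Z$.

These sums converge. Away from the poles, $p(x+i)/((x+i)^2-\beta^2)=1+O(1/(1+|i|))$. Hence, locally uniformly in $x$ and in the parameters,

$$
|U_j(x+k)|\le \frac{c\,|\epsilon^jw_j|\,(1+j)^{c}}{1+k^2},\qquad k\in\mathbb Z, \tag{2.4}
$$

for some constant $c$. Both sums are bounded by $\exp\sum_{j,k}|U_j(x+k)|$, which is finite for $|\epsilon|<R$. Each site contributes at most one denominator to a given term. Therefore

$$
\Xi(x)=\frac{Z(x)}{\Gamma(x\pm\beta)}
$$

is entire in $x,a,a',\beta$ and holomorphic in $|\epsilon|<R$. We write $\Xi_{\sigma\sigma'}$ for $\Xi(s)$ with $(a,a')$ replaced by $(\sigma a,\sigma'a')$.

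Now define $Z_k$ by

$$
c_k=Z_k\,\frac{(s+\beta)_k(s-\beta)_k}{k!\,(1+2a)_k}.
$$

Then (2.2) reads $Z_{k+1}=Z_k+\sum_jU_j(s+k-j)Z_{k-j}$. This is the recursion for rods on the sites $s,\dots,s+k-1$, so $Z_k\to Z(s)$. By Stirling's formula,

$$
k^{1-2a'}c_k\to\Gamma(1+2a)\,\Xi_{++}.
$$

On the other hand, $\sum c_kz^k$ continues to a disc of radius greater than one, slit along $z\ge1$. Near $z=1$ it equals $C_{+-}(1-z)^{-2a'}(1+\dots)$ plus a holomorphic function. Darboux's method then gives $k^{1-2a'}c_k\to C_{+-}/\Gamma(2a')$, as in [11,6]. Since (2.1) is even in $a$ and in $a'$, we obtain

$$
C_{\theta\theta'}=\Gamma(1+2\theta a)\,\Gamma(-2\theta'a')\;\Xi_{\theta,-\theta'} . \tag{2.5}
$$

For $W=w_1z$ all rods are dimers, and (2.5) is equivalent to [6, Theorem A].

### 2.3 The Floquet exponent

Let $-e^{\pm2\pi ib}$ be the eigenvalues of the monodromy around both singular points. Its trace is

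$$
-2\cos2\pi b=\frac{2C_{++}C_{--}\cos2\pi(a+a')-2C_{+-}C_{-+}\cos2\pi(a-a')}{\det C},
$$

and comparing Wronskians gives $\det C=-a/a'$. Inserting (2.5) and using the reflection formula, we find

$$
\cos2\pi b=2\pi^2\,\Xi_{++}\Xi_{--}-\cos2\pi(a+a')=2\pi^2\,\Xi_{+-}\Xi_{-+}-\cos2\pi(a-a'). \tag{2.6}
$$

Thus $b$ is obtained without inverting a Matone relation.

Put $E_{\sigma\sigma'}=\Xi_{\sigma\sigma'}\,\Gamma(\frac12+\sigma a+\sigma'a'\pm b)$. By the reflection formula, (2.6) says that

$$
E_{++}E_{--}=E_{+-}E_{-+}=1. \tag{2.7}
$$

Wherever the four factors are finite we may therefore write $E_{\sigma\sigma'}=e^{\sigma\kappa+\sigma'\kappa'}$, and (2.5) takes the NS form

$$
C_{\theta\theta'}=\mathcal M_{\theta\theta'}(a,a';b)\;e^{\theta\kappa-\theta'\kappa'} . \tag{2.8}
$$

If $2\beta\notin\mathbb Z$ and $W$ is small, we choose the branches with $b=\beta$ and $\kappa=\kappa'=0$ at $W=0$. They are holomorphic for all $a,a'$. Indeed, at least one of $E_{++}$ and $1/E_{--}$ then involves no pole of a Gamma function, and likewise for the other pair.

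We will also need Hill's formula,

$$
Z_\infty(x)=\frac{\sin\pi(x\pm b)}{\sin\pi(x\pm\beta)} . \tag{2.9}
$$

To prove it, note that $(\cos2\pi\beta-\cos2\pi x)Z_\infty(x)$ is entire and has period one. The bound (2.4) is uniform for $0\le\operatorname{Re}x\le1$ and large $|\operatorname{Im}x|$, and each weight tends to zero there, so $Z_\infty\to1$. The product must then equal $c_*-\cos2\pi x$ for a constant $c_*$.

We find $c_*$ by setting $x=s$. As $p(s)=0$, a rod containing both $s-1$ and $s$ has zero weight, so the sum splits into two half-lines. The reflection $x\to-x$ turns the left one into $Z(1-s)$ with $a'\to-a'$, and $1-s=\frac12-a-a'$. Hence $c_*=2\pi^2\Xi_{++}\Xi_{--}-\cos2\pi(a+a')$, which is $\cos2\pi b$ by (2.6).

### 2.4 A residue formula

Assume $2\beta\notin\mathbb Z$. Separating the rod that covers the first site gives $Z(x)=Z(x+1)+\sum_jU_j(x)Z(x+j+1)$. So $Y(x)=Z(x)/Z(x+1)$ obeys

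$$
Y(x)=1+\sum_{j\ge1}\frac{U_j(x)}{Y(x+1)\cdots Y(x+j)},\qquad \log Y(x)=\sum_{N\ge1}\epsilon^Ny_N(x). \tag{2.10}
$$

This determines each $y_N$ in finitely many steps. By induction, $y_N$ is rational in $x$ and is $O(x^{-2})$. Its denominator is a product of factors $(x+i)^2-\beta^2$ with $0\le i\le N$.

Let $\pi_{N,i}(x)$ be the sum of the principal parts of $y_N(x-i)$ at $x=\beta$ and $x=-\beta$. Then

$$
y_N(x)=\sum_{i=0}^N\pi_{N,i}(x+i).
$$

The coefficients of these partial fractions are polynomial in $a,a',w_1,\dots,w_N$. They are rational in $\beta$, with poles only where two poles of $y_N$ meet, that is at $2\beta\in\{0,\pm1,\dots,\pm N\}$.

For small $\epsilon$ we have $\log Z_\infty(x)=\sum_{k\in\mathbb Z}\log Y(x+k)$. Comparing principal parts at $x=\pm\beta$ with (2.9), order by order in $\epsilon$, gives

$$
\sum_N\epsilon^N\sum_{i=0}^N\pi_{N,i}(x)=\log\frac{x^2-b^2}{x^2-\beta^2}.
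$$

Taking the residue at $x=\beta$ yields the first of the two formulae below. The second defines a series $K$.

$$
b=\beta-\sum_{N\ge1}\epsilon^N\sum_{i=0}^N\operatorname*{Res}_{x=\beta}\pi_{N,i}(x),\qquad
K(x)=-\sum_{N\ge1}\epsilon^N\sum_{i=1}^N\sum_{l=0}^{i-1}\pi_{N,i}(x+l). \tag{2.11}
$$

With this definition,

$$
\log Y(x)=\log\frac{x^2-b^2}{x^2-\beta^2}+K(x)-K(x+1).
$$

Summing over $x,x+1,\dots$, the $K$ terms telescope, and we get $\Xi(x)=e^{K(x)}/\Gamma(x\pm b)$. Thus

$$
\kappa+\kappa'=K(s), \tag{2.12}
$$

and $\kappa-\kappa'$ follows by $a'\to-a'$.

The coefficients of $K(s)$ appear to have denominators $s+l\pm\beta$ with $l\ge0$. By (2.7), however, $K(s)$ changes sign under $(a,a')\to(-a,-a')$, and this replaces those denominators by $1-s+l\pm\beta$. The two families have no member in common, so they cancel. We have proved the following.

**Theorem 1.** *For the equation (2.1), with any $R>1$, any $\beta$, and $2a,2a'\notin\mathbb Z$,*

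$$
\boxed{\;C_{\theta\theta'}=\sum_{N\ge0}\,[\epsilon^N]\Big(\mathcal M_{\theta\theta'}\big(a,a';b(\epsilon)\big)\,e^{\theta\kappa(\epsilon)-\theta'\kappa'(\epsilon)}\Big)\;} \tag{2.13}
$$

*where $[\epsilon^N]$ extracts a Taylor coefficient and $b,\kappa,\kappa'$ are given by (2.10)–(2.12). Moreover:*

1. *The coefficients of $\epsilon^N$ in $b,\kappa,\kappa'$ are polynomial in $a,a',w_1,\dots,w_N$. They are rational in $\beta$, with poles only at $2\beta\in\{0,\pm1,\dots,\pm N\}$.*
2. *After removing the factor $\Gamma(1+2\theta a)\Gamma(-2\theta'a')$, the $N$-th term of (2.13) is entire in $a,a',\beta$. At $2\beta\in\mathbb Z$ it is understood as a limit.*
3. *For every $\rho<R$ this term is $O(\rho^{-N})$, locally uniformly in all parameters.*

Statements 2 and 3 hold because the term is the $N$-th Taylor coefficient of $\Xi_{\theta,-\theta'}$, which is holomorphic in $|\epsilon|<R$. It is a linear combination of the first $N+1$ derivatives $\partial_\beta^m\,\Gamma(\frac12+\theta a-\theta'a'\pm\beta)^{-1}$, $0\le m\le N$, with rational coefficients.

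At first order $y_1=U_1/\epsilon$. With $B=\frac14-\beta^2$ one finds

$$
b^2=\beta^2-\epsilon w_1\frac{B+a'^2-a^2}{2B}+\dots,\qquad \kappa=\frac{\epsilon w_1a}{2B}+\dots,\qquad\kappa'=-\frac{\epsilon w_1a'}{2B}+\dots \tag{2.14}
$$

The order of operations in (2.13) matters, because the series for $b$ alone need not converge at $\epsilon=1$. Take $w_1(a^2-a'^2)\ne0$ and let $\beta\to\frac12$. By (2.6), $\operatorname{Im}b$ stays bounded on $|\epsilon|\le1$. If $b$ were holomorphic on a fixed disc, $\partial_\epsilon b(0)$ would stay bounded, contradicting (2.14). So the radius of convergence of $b$ tends to zero, while that of (2.13) is at least $R$.

Logarithmic points are covered as well. The solutions $\hat\psi_{0,\theta}=\psi_{0,\theta}/\Gamma(1+2\theta a)$ and $\hat\psi_{1,\theta}=\psi_{1,\theta}/\Gamma(1+2\theta a')$ are entire in the exponents. By (2.5), the Wronskian of $\hat\psi_{0,\sigma}$ and $\hat\psi_{1,\sigma'}$ is $-\Xi_{\sigma\sigma'}$ for all values of the parameters. When $2a$ is a non-negative integer, $\hat\psi_{0,-}=c\,\hat\psi_{0,+}$ for some constant $c$, and $\partial_a(\hat\psi_{0,-}-c\,\hat\psi_{0,+})$ is a second solution. Its Wronskians follow by differentiating our series term by term. The same applies at $z=1$.

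### 2.5 Arbitrary positions of the singular points

Consider a Fuchsian equation with $n\ge3$ singular points, and view them as points of the round sphere in $\mathbb R^3$.

If they are not coplanar, they are the vertices of their convex hull. Radial projection from an interior point of the hull gives a cell decomposition of the sphere, the Delaunay decomposition [16]. Every edge of the hull has a supporting plane that touches the hull in this edge only. Moving this plane slightly inwards cuts off a round disc. The disc contains the projected edge, and no singular point other than its two ends.

If the points are coplanar, they lie on a circle, and we take the arcs between consecutive points as edges. The same argument applies, with a plane through the corresponding chord, perpendicular to the plane of the circle.

For each edge $e$, a Möbius map sends its disc to $|z|<R_e$ and its ends to $0$ and $1$. In particular $R_e>1$. Möbius maps preserve the form $\psi''+P\psi=0$, with $\psi$ transforming as a $(-\frac12)$-density. In a disc with two marked points, all simple arcs joining them are isotopic, so we may take the edge to be $[0,1]$. Theorem 1 then gives its connection matrix $C_e$.

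The faces are discs without singular points. The punctured sphere therefore retracts onto the edges together with small circles around the vertices. Every path between singular points is homotopic to a sequence of edges joined by turns around vertices.

At a vertex $v$, the two adjacent edges come with two local coordinates, each of which is $z$ or $1-z$ in the corresponding chart. Let $\lambda_v$ be the derivative at $v$ of the outgoing coordinate with respect to the incoming one, with its argument fixed by the turn. Up to a power of $i$, the two Frobenius bases are related by $\Lambda_v=\operatorname{diag}(\lambda_v^{-a_v},\lambda_v^{a_v})$. This proves:

**Theorem 2.** *For any second-order Fuchsian equation on the sphere, with $n\ge3$ singular points in any position and any accessory parameters, the connection matrix along any path is*

$$
\boxed{\;C=\Lambda_0\,C_{e_1}\,\Lambda_1\,C_{e_2}\cdots C_{e_k}\,\Lambda_k\;} \tag{2.15}
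$$

*up to a power of $i$. Here the $e_i$ are Delaunay edges, the $\Lambda_i$ are the diagonal matrices above, and each $C_{e_i}$ is the convergent series (2.13). At a vertex with $2a_v\in\mathbb Z$ the formula holds as a limit, in the logarithmic basis of section 2.4.*

Suppose that $n\ge4$ singular points lie on a circle, and that $z_-,z_i,z_j,z_+$ are consecutive. We can send these four to $-R,0,1,R$, so the edge $(z_i,z_j)$ has

$$
R=1+\frac2\chi,\qquad \chi=\left|\frac{(z_j-z_i)(z_+-z_-)}{(z_i-z_-)(z_+-z_j)}\right| . \tag{2.16}
$$

## 3 Example: five singular points

In the parametrization of [3] the singular points are $0,t,1,q,\infty$, and

$$
P=\sum_{i=0,t,1,q}\frac{\delta_i}{(z-z_i)^2}+\frac{\hat\delta}{z(z-1)}+\frac{(t-1)u_t}{z(z-1)(z-t)}+\frac{(q-1)u_q}{z(z-1)(z-q)},
$$

where $\delta_i=\frac14-a_i^2$ and $\hat\delta=\delta_\infty-\delta_0-\delta_t-\delta_1-\delta_q$. Let $b_1$ and $b_2$ be the Floquet exponents around $\{0,t\}$ and $\{q,\infty\}$.

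### 3.1 The pair $(0,t)$

Put $z=t\zeta$ and $\tau=t/q$. The equation takes the form (2.1) in $\zeta$, with $(a,a')=(a_0,a_t)$ and

$$
\begin{aligned}
a_0^2+a_t^2-\tfrac14-\beta^2+W(\zeta)={}&\zeta(\zeta-1)\left[\frac{\delta_1t^2}{(1-t\zeta)^2}+\frac{\delta_q\tau^2}{(1-\tau\zeta)^2}\right]\\
&+\frac1{1-t\zeta}\left[(1-t)u_t+(1-\zeta)\Big(t\hat\delta-\frac{(t-\tau)u_q}{1-\tau\zeta}\Big)\right].
\end{aligned} \tag{3.1}
$$

Hence (2.13) converges whenever $|t|<\min(1,|q|)$, for all $u_t$ and $u_q$. This region contains the whole polydisc $|t|<1<|q|$.

The formula of [3] for this pair is (2.8) with $2\kappa=\partial_{a_0}F$ and $2\kappa'=\partial_{a_t}F$, where $F$ is the instanton part of the NS function. At leading order (3.1) gives

$$
w_1=t(u_t+u_q-\hat\delta)=t\big(b_2^2-b_1^2-a_1^2+\tfrac14\big).
$$

With this value, (2.14) reproduces the one-instanton terms of $\partial_{a_0}F$, $\partial_{a_t}F$ and $b_1$ given in [3].

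### 3.2 The triangular structure

It was observed in [3], without proof, that at fixed $u_t,u_q$ the monomial $t^iq^{-j}$ occurs in $b_1$ only for $i\ge j$, and in $b_2$ only for $j\ge i$.

The right-hand side of (3.1) is holomorphic in $t$ and $\tau$ near zero. By (2.6), so is $\cos2\pi b_1$. If the leading value of $2b_1$ is not an integer, $b_1$ is therefore a convergent power series in $t$ and $t/q$. This is the first claim.

For the second, put $z=q\xi$. On the circle $|\xi|=\frac12$ the potential $q^2P$ is holomorphic in $1/q$ and $t/q$ near zero. The same is then true of the monodromy trace, and of $b_2$ if its leading value is not in $\frac12\mathbb Z$.

### 3.3 The other pairs

For real $0<t<1<q$, formula (2.16) gives

$$
R_{(t,1)}=1+\frac{2t(q-1)}{q(1-t)},\qquad R_{(1,q)}=1+\frac{2(1-t)}{q-1}.
$$

The connection matrix from $t$ to $q$ is the product (2.15) over these two edges. The non-comb block used in [3] for the solutions at $z=1$ is not needed. For complex $t$ and $q$ one uses the edges of the corresponding convex hull.

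## 4 Applications to black holes

### 4.1 Schwarzschild–AdS in any dimension

A scalar of dimension $\Delta=\frac d2+\nu$, with $\nu>0$, obeys

$$
r^{1-d}\big(r^{d-1}f\phi'\big)'+\Big(\frac{\omega^2}f-\frac{\ell(\ell+d-2)}{r^2}-m^2\Big)\phi=0,\qquad f=r^2+1-\frac\mu{r^{d-2}}, \tag{4.1}
$$

where $m^2=\nu^2-d^2/4$. For $2\nu\notin\mathbb Z$ the ingoing solution is

$$
\phi=A_-r^{\nu-d/2}(1+\dots)+A_+r^{-\nu-d/2}(1+\dots),
$$

and the retarded correlator is $G_R=A_+/A_-$ [17].

We claim that for all $d\ge3$ and $\mu>0$, some round disc contains the horizon $r_h$, the boundary, and no other singular point. The other singular points are $r=0$ and the remaining roots of $r^d+r^{d-2}=\mu$. For $r=r_1+ir_2$,

$$
|r^3+r|^2-(r_1^3+r_1)^2=r_2^2\big[(r_2^2-1)^2+3r_1^2r_2^2+3r_1^4\big].
$$

If $r_1\ge r_h$ and $r_2\ne0$, this gives $|r^d+r^{d-2}|>r_1^d+r_1^{d-2}\ge\mu$. As $r_h$ is the only positive root, every other finite singular point has $\operatorname{Re}r<r_h$.

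Choose a real $r_*<r_h$ such that all of them have $\operatorname{Re}r<\frac12(r_h+r_*)$, and set

$$
z=\frac{r-r_h}{r-r_*}.
$$

The horizon is at $0$, the boundary is at $1$, and all other singular points have $|z|>1$. The normal form of (4.1) is then (2.1) with $a=-i\omega/f'(r_h)$ and $a'=\nu$. Equation (2.5) gives

$$
\boxed{\;G_R(\omega,\ell)=(r_h-r_*)^{2\nu}\,\frac{\Gamma(-2\nu)}{\Gamma(2\nu)}\,\frac{\Xi_{+-}}{\Xi_{++}}\;} \tag{4.2}
$$

Both series converge geometrically for every $\omega$, $\ell$ and $\mu>0$. The quasinormal frequencies are zeros of the entire function $\Xi_{++}$, also when $2\nu$ is an integer.

For AdS$_4$ one may take $r_*=0$, as in [18], and then $R^2=(1+3r_h^2)/(1+r_h^2)$. Black branes are covered too, since their other roots are $r_h$ times roots of unity. For the AdS$_5$ brane, the singular points in the variable $r_h^2/r^2$ are $-1,0,1,\infty$, and (2.16) gives $R=3$. The convergence is uniform near $\omega=0$ and zero momentum, so it includes the hydrodynamic regime.

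### 4.2 Double-twist data in even dimension

As $\mu\to0$, the disc above crosses a thin neck. For even $d=2D\ge4$ a different disc is then adapted to the problem. Put $v=r^{-2}$ and $L=\ell+D-1$, and consider

$$
4h\sqrt v\,\partial_v\big(h\sqrt v\,\partial_v\Phi\big)+(\omega^2-h\mathcal V)\Phi=0,\qquad h=1+v+v\eta,\qquad \mathcal V=\frac{\nu^2-\frac14}v+L^2-\tfrac14+\upsilon . \tag{4.3}
$$

Here $\eta$ and $\upsilon$ are polynomials in $\mu v^{D-1}$ without constant term. This class contains both examples of [3]:

- The scalar (4.1) has $\Phi=r^{(d-1)/2}\phi$, $\eta=-\mu v^{D-1}$ and $\upsilon=\frac14(d-1)^2\mu v^{D-1}$.
- The vector perturbations of Reissner–Nordström–AdS$_5$ [19] have $D=2$ and $\nu=1$. Here $\mu$ is the mass parameter $M$ of [3], and $Q/M$ is held fixed.

For small $\mu$ and a small constant $c$, Rouché's theorem shows that $h$ has a single zero $v_*=-1+O(\mu)$ in the region $|\mu v^{D-1}|<c$. The physical horizon and all other singular points lie outside. In the coordinate $z=v/v_*$ we get (2.1), with

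$$
a=\frac\nu2,\qquad a'=-\frac{\omega}{2\sqrt{-v_*}\,h'(v_*)} .
$$

We need the orders of the $w_j$ in $\mu$. Let $\mathcal A$ be the ring of power series in $\mu$ whose $k$-th coefficient is a polynomial in $v,\omega,L,\nu$, of degree at most $k(D-1)$ in $v$. Then $h=(1-v/v_*)\tilde h$, with $\tilde h\in\mathcal A$ and $\tilde h=1$ at $\mu=0$. The normal form of (4.3) satisfies

$$
v(v-v_*)P=\frac{v_*^2\omega^2}{4(v-v_*)\tilde h^2}+\frac{v_*\mathcal V}{4\tilde h}-v(v-v_*)\Big(\frac{\alpha'}2+\frac{\alpha^2}4\Big),\qquad \alpha=\frac1{2v}+\frac1{v-v_*}+\frac{\tilde h'}{\tilde h}.
$$

Derivatives and divided differences lower the degree by one. After subtracting the poles at $0$ and $v_*$, the right-hand side therefore lies in $\mathcal A$. Consequently

$$
\beta^2=\tfrac14L^2+O(\mu),\qquad w_j=O\big(\mu^{\lceil j/(D-1)\rceil}\big). \tag{4.4}
$$

Only the terms $\epsilon^N$ with $N\le k(D-1)$ contribute to $b$ and $\kappa$ at order $\mu^k$. This does not require the singular points outside the disc to be weakly coupled among themselves.

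Let $L>0$ be non-integer. As in [3,10], the double-twist correlator $G_{\rm dt}$ is obtained by replacing the ingoing solution with the Floquet solution that decays towards the horizon. By (2.8), the basis $e^{-\theta\kappa}\psi_{0,\theta}$ has the monodromy of the hypergeometric equation with exponent $b$ at infinity. The classical connection formula along $z<0$ then identifies the Floquet solution as

$$
\sum_\theta\frac{\Gamma(-2\theta a)\,e^{-\theta\kappa}}{\Gamma(\frac12+b-\theta a\pm a')}\,(-z)^{\frac12+\theta a}(1+\dots).
$$

For $\nu\notin\mathbb Z$ this gives

$$
\boxed{\;G_{\rm dt}=(-v_*)^{-\nu}\,e^{-2\kappa}\,\frac{\Gamma(-\nu)}{\Gamma(\nu)}\,\frac{\Gamma(\frac12+b+\frac\nu2\pm a')}{\Gamma(\frac12+b-\frac\nu2\pm a')}\;} \tag{4.5}
$$

For any $\nu$, the Floquet solution is normalizable when

$$
\tfrac12+\tfrac\nu2+a'+b=-n,\qquad n\in\mathbb Z_{\ge0}. \tag{4.6}
$$

At such a point $\Xi_{++}=0$. The double-twist frequencies are thus exact eigenvalues of a problem posed between the AdS boundary and the unphysical horizon $v_*$.

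At $\mu=0$ the left-hand side of (4.6) is $\frac12(1+\nu+L-\omega)$. The implicit function theorem, (4.4) and Theorem 1 now give:

**Theorem 3.** *Let $d=2D\ge4$, and let $L>0$ be non-integer. Then $b$ and $\kappa$ in (4.5), and the double-twist frequencies*

$$
\omega=\ell+\Delta+2n+\sum_{k\ge1}\gamma_k\,\mu^k,
$$

*are convergent series in integer powers of $\mu$. Each $\gamma_k$ is polynomial in $n$, $\nu$ and the coefficients of $\eta,\upsilon$. It is rational in $L$, with poles only at integers $|L|\le k(D-1)$. The coefficients of $\mu^k$ in $b$ and $\kappa$ are polynomial in $\omega$ and obey the same bound on their poles.*

For AdS$_7$ this proves, to all orders, the cancellation of fractional powers of $\mu$ noticed in [3]. For the vector perturbations at $Q=0$ it confines the poles to $-k-1\le\ell\le k-1$, the range found there at low orders.

For the scalar, appendix B shows that these series are the actual expansions of $G_R$ and of the quasinormal frequencies through every order $\mu^N$ with $N(D-1)<L$. This includes integer spin.

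### 4.3 The correlator in AdS$_7$

In [3] the small-mass expansion of this correlator was left out of reach, because one instanton parameter tends to $-1$. Here it follows from (4.5). For $D=3$, up to $O(\mu^2)$,

$$
v_*=-1-\mu,\qquad a'=-\frac\omega2\Big(1+\frac52\mu\Big),\qquad\beta^2=\frac{L^2}4+\mu\Big(\omega^2+\frac{L^2-\nu^2+1}4\Big),
$$

$$
w_1=\frac\mu4\big(\nu^2-L^2-3-2\omega^2\big),\qquad w_2=\frac\mu4\big(4-L^2\big).
$$

Put $T=5\omega^2+7L^2-\nu^2-3$. The formulae of appendix A give

$$
\kappa=\frac{\mu\,\nu\,T}{16(L^2-1)},\qquad
b=\frac L2+\frac\mu L\left[\omega^2+\frac{2L^2-3\nu^2+3}8+\frac{T\,(L^2-1+\nu^2-\omega^2)}{32(L^2-1)}\right].
$$

Inserted in (4.5), these determine the correlator at first order, and with it the residues at its poles. With $X=\nu+1+2n$, condition (4.6) yields

$$
\gamma_1=-\frac{4LX(5X^2-3\nu^2+7)+5X^4+(34-6\nu^2)X^2+(\nu^2-1)(\nu^2-9)}{16L(L^2-1)} .
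$$

This agrees with the anomalous dimension in [3], which was matched there with the bootstrap result [20]. For example, at $n=0$ it equals $-\Delta(\Delta-1)(\Delta-2)/[2(\ell+1)(\ell+2)]$.

## Appendix A. The terms linear in $W$

Write $b^2=\beta^2-\langle W\rangle+O(W^2)$ and $\kappa=a\,\{W\}+O(W^2)$, with linear functionals $\langle\cdot\rangle$ and $\{\cdot\}$. A constant added to $W$ only shifts $\beta^2$, so we set $\langle1\rangle=1$ and $\{1\}=0$.

Start from $W=0$, where

$$
z^2(z-1)^2P=\mathcal N(z)=Bz^2-(B+a'^2-a^2)z+\tfrac14-a^2 .
$$

An infinitesimal change of coordinate $\delta z=z(z-1)g(z)$ changes $P$ by $\delta z\,P'+2\,\delta z'P+\frac12\delta z'''$. This amounts to adding to $W$ the function

$$
V_g=g\,\mathcal N'+2g'\mathcal N+\tfrac12z(z-1)\,\delta z''' .
$$

The monodromy is unchanged. Restoring the normalization of $\psi_{0,\theta}$ multiplies it by $1+\theta a\,g(0)$. Hence $\langle V_g\rangle=0$ and $\{V_g\}=g(0)$.

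The choice $g=1$ gives $\langle z\rangle=(B+a'^2-a^2)/2B$ and $\{z\}=1/2B$, in agreement with (2.14). The choice $g=z$ gives

$$
(4B+3)\langle z^2\rangle=3(B+1+a'^2-a^2)\langle z\rangle+2a^2-\tfrac12,\qquad (4B+3)\{z^2\}=3(B+1+a'^2-a^2)\{z\}.
$$

## Appendix B. Comparison with the ingoing solution

We consider (4.1) with $d=2D$ and $\nu\notin\mathbb Z$. Set $\lambda=\mu^{1/(D-1)}$, $\xi=\lambda v$, $\vartheta=\xi\partial_\xi$ and $\hat h=\lambda+\xi-\xi^D$. The equation becomes

$$
4\xi^D\vartheta\big(\xi^{-D}\hat h\,\vartheta\phi\big)+\Big(\frac{\lambda\omega^2\xi}{\hat h}-\ell(\ell+d-2)\,\xi-\lambda m^2\Big)\phi=0 .
$$

As $\lambda\to0$, the horizon tends to $\xi=1$ and its exponents tend to zero. The ingoing solution, normalized at the horizon, tends to the Legendre function $P_j(2\xi^{1-D}-1)$ with $j=\ell/(d-2)$. In this limit the coefficient of $\xi^{-\ell/2}$ is $\Gamma(2j+1)/\Gamma(j+1)^2$, which is nonzero.

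**Non-integer $L$.** In the annulus between $|v|=2$ and $|\xi|=\frac12$, take the Floquet solutions $v^{(D-1)/2\mp b}f_\pm$. We normalize the single-valued functions $f_\pm$ to have constant Laurent coefficient one, a condition that is invariant under rescaling $v$.

On each of the two circles the equation has a limit with distinct monodromy eigenvalues. In both limits the Floquet solutions are Frobenius series, whose constant coefficient is nonzero. So the $f_\pm$ converge on both circles.

Decomposing on $|\xi|=\frac12$ and returning to the variable $v$, we obtain

$$
\lambda^{b-\frac{D-1}2}\phi_{\rm in}=\alpha_+\,v^{\frac{D-1}2-b}f_++\lambda^{2b}\,\alpha_-\,v^{\frac{D-1}2+b}f_- ,
$$

where $\alpha_+\to\Gamma(2j+1)/\Gamma(j+1)^2$ and $\alpha_-$ is bounded. Since $2b=L+O(\mu)$,

$$
G_R=G_{\rm dt}+O\big(\lambda^{\operatorname{Re}L}\big). \tag{B.1}
$$

This is locally uniform in complex $L$ near the positive axis, away from the integers, and in $\omega$ away from the poles of the pure AdS correlator. It proves the claim for non-integer $L$.

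**Integer $L$.** Let $L_0$ be an integer with $N(D-1)<L_0$, and take a small circle $|L-L_0|=\delta$. The function $\lambda^{\ell/2}A_-$ is holomorphic inside it. On the circle it converges to the pure AdS coefficient times $\Gamma(2j+1)/\Gamma(j+1)^2$. By the maximum principle it also converges inside, so $G_R$ is holomorphic there for small $\mu$.

By Theorem 3, the Taylor polynomial of $G_{\rm dt}$ of degree $N$ in $\mu$ is also holomorphic inside the circle. By (B.1), the two differ on the circle by $O(\lambda^{L_0-\delta})+O(\mu^{N+1})=o(\mu^N)$. The maximum principle gives the same estimate at $L=L_0$.

Finally, by Rouché's theorem, $G_R$ has a single simple pole in a small disc around $\omega=\ell+\Delta+2n$. Its position is $\oint\omega G_R\,d\omega\big/\oint G_R\,d\omega$, so it inherits the expansion through order $\mu^N$.

## References

[1] N. Nekrasov and S. Shatashvili, *Quantization of integrable systems and four dimensional gauge theories*, arXiv:0908.4052.

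[2] G. Bonelli, C. Iossa, D. Panea Lichtig and A. Tanzini, *Irregular Liouville correlators and connection formulae for Heun functions*, Commun. Math. Phys. 397 (2023) 635.

[3] P. Arnaudo, A. Grassi and Q. Hao, *On quivers, spectral networks and black holes*, arXiv:2502.01526.

[4] P. Liu and R.-D. Zhu, *Notes on quasinormal modes of charged de Sitter blackholes from quiver gauge theories*, arXiv:2412.18359.

[5] H. F. Jia and M. Rangamani, *Exact holographic thermal spectral functions: OPE, non-perturbative corrections, and black hole singularity*, arXiv:2604.10803.

[6] O. Lisovyy and A. Naidiuk, *Perturbative connection formulas for Heun equations*, J. Phys. A 55 (2022) 434005.

[7] J. Ren and Z. Yu, *Holographic thermal correlators from recursions*, arXiv:2412.02608.

[8] J. Baerman, G. Bonori, G. Ravazzini and J. Teschner, *Solving Heun's equation through a non-linear integral equation*, arXiv:2612.11899.

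[9] G. Aminov, A. Grassi and Y. Hatsuda, *Black hole quasinormal modes and Seiberg–Witten theory*, Ann. Henri Poincaré 23 (2022) 1951.

[10] M. Dodelson, A. Grassi, C. Iossa, D. Panea Lichtig and A. Zhiboedov, *Holographic thermal correlators from supersymmetric instantons*, SciPost Phys. 14 (2023) 116.

[11] R. Schäfke and D. Schmidt, *The connection problem for general linear ordinary differential equations at two regular singular points with applications in the theory of special functions*, SIAM J. Math. Anal. 11 (1980) 848.

[12] E. T. Whittaker and G. N. Watson, *A Course of Modern Analysis*, ch. 19.

[13] K. K. Kozlowski and J. Teschner, *TBA for the Toda chain*, arXiv:1006.2906.

[14] J. A. Lappo-Danilevsky, *Mémoires sur la théorie des systèmes des équations différentielles linéaires*, Chelsea, 1953.

[15] R. Schäfke, *The connection problem for two neighboring regular singular points of general linear complex ordinary differential equations*, SIAM J. Math. Anal. 11 (1980) 863.

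[16] K. Q. Brown, *Voronoi diagrams from convex hulls*, Inform. Process. Lett. 9 (1979) 223.

[17] D. T. Son and A. O. Starinets, *Minkowski-space correlators in AdS/CFT correspondence*, JHEP 09 (2002) 042.

[18] G. T. Horowitz and V. E. Hubeny, *Quasinormal modes of AdS black holes and the approach to thermal equilibrium*, Phys. Rev. D 62 (2000) 024027.

[19] H. Kodama and A. Ishibashi, *Master equations for perturbations of generalized static black holes with charge in higher dimensions*, Prog. Theor. Phys. 111 (2004) 29.

[20] Y.-Z. Li and H.-Y. Zhang, *More on heavy-light bootstrap up to double-stress-tensor*, JHEP 10 (2020) 055.
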